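\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\QB}{\ensuremath{\mathsf{QB}}}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Di}{\Diamond}
\newcommand{\All}{\mathsf A}
\newcommand{\ExpTime}{\textsc{ExpTime}}

\begin{document}

\title{Logic of comparative and absolute distance in metric spaces:\\ the border of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the modal logic \QB{} of metric spaces whose operators assert that a property holds somewhere in an open or closed ball. A radius may be a rational number or a quantified variable. The flat fragment of \QB{}, in which ball operators are applied to sentences only, contains topological closure, the comparison of distances, numerical distance operators, and nominals.

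We show that satisfiability of flat sentences in arbitrary metric spaces is \ExpTime-complete, with numbers written in binary. Earlier decision procedures omit the comparisons, omit the numbers, or assume that all distances to sets are attained. We also show that one further level of nesting destroys recursive axiomatisability, and that the constraint $x=y+1$ makes the flat fragment undecidable. The main tool is a rounding of non-Archimedean distances to real ones that preserves order, integers, and the triangle inequality.
\end{abstract}

\section{Introduction}

There are several ways to say that an object is near to those having a property $\phi$. We may give a number and say that $\phi$ holds within distance $2$. We may draw a comparison and say that the object is closer to $\phi$ than to $\psi$. Finally, we may say that $\phi$ holds arbitrarily close to the object. Statements of these three kinds naturally occur together, and this paper is about the algorithmic cost of reasoning with all of them at once.

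A common framework was proposed by Sheremet, Tishkovsky, Wolter, and Zakharyaschev \cite{STWZ06}; see also \cite{SWZ}. Let us recall the idea. Properties are subsets of a metric space, and $\Di^{<x}\phi$ means that $\phi$ holds somewhere at a distance less than $x$. If $x$ is a number, we have a statement of the first kind. If we may quantify over $x$, we obtain the other two kinds as
\[ \exists x\,(\Di^{<x}\phi\land\lnot\Di^{<x}\psi) \qquad\text{and}\qquad \forall x\,\Di^{<x}\phi . \]
In \cite{STWZ06}, locating the border between the decidable and the undecidable logics in this framework is singled out as one of the main problems. We deal with this problem for the operators given by open and closed balls. The resulting logic is denoted by \QB.

Three parts of \QB{} are known to be \ExpTime-complete. Wolter and Zakharyaschev \cite{WZ} treat numerical operators together with closure, but without comparisons. Comparisons together with numerical operators are treated in \cite{STWZ05,STWZ07} over min-spaces, where all distances to sets are attained and the topology is therefore discrete. Comparisons over arbitrary metric spaces, but without numbers, are treated in \cite{STWZ06,SWZ}. To our knowledge, the decidability of the combination has remained open.

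The undecidability results known to us depend either on operators given by annuli \cite{KSSWZ} or on particular spaces like the real line \cite{STWZ05b,SWZ}. For a survey of the area we refer to \cite{KWZ}; more recent contributions concern Euclidean spaces \cite{AGHSW} and connectedness \cite{HS}.

We show that the border is determined by the nesting of ball operators under a quantifier. Call a sentence \emph{flat} if ball operators are applied in it only to formulas without free radius variables. The flat sentences include all the languages above; they may use any number of variables, quantifier alternations, and nominals. Satisfiability of flat sentences is \ExpTime-complete (Theorem~\ref{thm:flat}). At the next level of nesting, the valid sentences are not recursively enumerable, even with a single radius variable (Theorem~\ref{thm:nested}). Moreover, the flat fragment does not tolerate the addition of a constant to a variable (Theorem~\ref{thm:plus}).

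As in \cite{WZ,STWZ06}, we build tree-like models from a finite collection of local descriptions, which is found by an elimination procedure going back to Pratt \cite{Pra}. The difficulty lies in the choice of these descriptions. When a distance is not attained, the points approximating it create small gaps between other distances. Comparisons and numerical constraints can pass these gaps on to remote points, where they meet still smaller ones. We record only the relative magnitudes of the gaps, in a finite structure called a scale, and we show that this information suffices to recover real distances.

The paper is organised as follows. Section~\ref{sec:logic} specifies \QB. Section~\ref{sec:scales} introduces scales and proves a representation theorem for them. Section~\ref{sec:decidability} contains the decision procedure and Section~\ref{sec:beyond} the undecidability results. We conclude in Section~\ref{sec:conclusion}.

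\section{The logic of balls in metric spaces}\label{sec:logic}

The language of \QB{} has propositional variables $p,q,\ldots$, nominals $o,o',\ldots$, and radius variables $x,y,\ldots$. A \emph{radius term} $\rho$ is a radius variable or a positive rational number. The latter is called a \emph{constant} and is written as a fraction of binary integers.

\begin{definition}
The \emph{formulas} of \QB{} are given by
\[ \phi ::= p \mid o \mid \rho<\rho' \mid \lnot\phi \mid \phi\land\phi \mid \Di^{<\rho}\phi \mid \Di^{\leq\rho}\phi \mid \exists x\,\phi . \]
A \emph{sentence} is a formula without free radius variables.

A \emph{model} is a metric space $(W,d)$ together with a subset of $W$ for each propositional variable and a singleton for each nominal. Formulas are evaluated at a point $w$, under an assignment of positive reals to the radius variables. The formula $\Di^{<\rho}\phi$ holds at $w$ if $\phi$ holds, under the same assignment, at some $z$ with $d(w,z)<\rho$; similarly for $\Di^{\leq\rho}\phi$. The other clauses are classical. In particular, a quantifier does not change the point.
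\end{definition}

A sentence is \emph{satisfiable} if it holds at some point of some model, and \emph{valid} if its negation is not satisfiable. We use $\lor$, $\to$, $\forall$, and $\Box^{<\rho}=\lnot\Di^{<\rho}\lnot$ as usual. For a sentence $\phi$, we write $\All\phi$ for $\forall x\,\Box^{<x}\phi$, which says that $\phi$ holds everywhere. Moreover, $d(w,\phi)$ is the infimum of the distances from $w$ to the points satisfying $\phi$; it is $\infty$ if there are none. This distance is attained if and only if $\phi\lor\exists x(\Di^{\leq x}\phi\land\lnot\Di^{<x}\phi)$ holds at $w$.

\begin{definition}
We put $\nu(\phi)=0$ if $\phi$ is a sentence. For other formulas, $\nu$ is $1$ on comparisons $\rho<\rho'$, is increased by $1$ by a ball operator, is unchanged by $\lnot$ and $\exists$, and takes the maximum at $\land$. The \emph{nesting depth} of $\chi$ is the largest number $\nu(\phi)+1$ such that a ball operator is applied to $\phi$ in $\chi$, and $0$ if there is no such $\phi$. We call $\chi$ \emph{flat} if its nesting depth is at most $1$, that is, if ball operators are applied only to sentences.
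\end{definition}

The closure operator, the operator ``closer than'', the operator ``is attained'', and the numerical operators all lead from flat sentences to flat sentences. They may thus be iterated freely.

Until the end of Section~\ref{sec:decidability}, we fix a flat sentence $\chi$. We may assume that $\chi$ has the form $o_0\land\chi'$ for a nominal $o_0$. Multiplying the constants and the metric by a common denominator, we may also assume that all constants are integers. This increases the length of $\chi$ only polynomially. Let $M\geq2$ be the least integer exceeding $1$ and all constants. Let $\Sigma$ be the set of subformulas of $\chi$ that are sentences, and let $N\subseteq\Sigma$ be the set of nominals of $\chi$.

\begin{definition}\label{def:record}
Let $E\subseteq\Sigma$, and let $L$ be a chain that contains $0,\ldots,M$ in their natural order and has least element $0$. A \emph{record} over $L$ is a triple $(\Gamma,A,v)$, where $\Gamma\subseteq A\subseteq E$ and $v\colon E\to L$, subject to two conditions.
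\begin{itemize}
\item[(R1)] For $\phi\in E$, we have $\phi\in\Gamma$ if and only if $\phi\in A$ and $v(\phi)=0$.
\item[(R2)] $\Gamma$ consists exactly of those $\phi\in\Sigma$ that are true under the following reading. The elements $v(\psi)$ are replaced by reals that are ordered in the same way among themselves and relative to $0$ and the constants. A propositional variable or nominal is true if it is in $\Gamma$. For $\psi\notin E$, both $\Di^{<\rho}\psi$ and $\Di^{\leq\rho}\psi$ are false. For $\psi\in E\setminus A$, both mean $v(\psi)<\rho$. For $\psi\in A$, they mean $v(\psi)<\rho$ and $v(\psi)\leq\rho$, respectively.
\end{itemize}
\end{definition}

The choice of reals in (R2) is irrelevant, because any two choices differ by an increasing bijection of $[0,\infty)$ fixing the constants. Checking (R2) amounts to evaluating first-order sentences about a dense order, which can be done in polynomial space.

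Given a model, let $E$ consist of the sentences in $\Sigma$ that hold somewhere. Each point $w$ then has a record: $\Gamma$ contains the sentences true at $w$, $A$ contains those whose distance from $w$ is attained, and $v(\phi)=d(w,\phi)$. There is the following converse.

\begin{lemma}\label{lem:truth}
Let $E\subseteq\Sigma$, let a record $(\Gamma_w,A_w,v_w)$ over $[0,\infty)$ be given for each point $w$ of a model, and put $X_\phi=\{w\colon\phi\in\Gamma_w\}$. Assume that each propositional variable or nominal $\phi\in\Sigma$ is interpreted by $X_\phi$. Assume also that, for all $w$ and all $\phi\in E$, the distance from $w$ to $X_\phi$ is $v_w(\phi)$ and is attained exactly if $\phi\in A_w$. Then each $\phi\in\Sigma$ holds precisely on $X_\phi$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. The arguments of the ball operators in $\phi$ are shorter members of $\Sigma$. Hence the reading in (R2) gives the ball subformulas of $\phi$ their actual truth values at $w$, under every assignment.
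\end{proof}

\begin{lemma}\label{lem:bounded}
If $\chi$ is satisfiable, then it is so in a model all of whose distances are less than $M$.
\end{lemma}

\begin{proof}
Put $c(t)=t$ for $t\leq M-1$ and $c(t)=M-1/(t-M+2)$ for $t\geq M-1$. Then $c$ is continuous, strictly increasing, and concave, and it fixes $0$ and the constants. Hence $c\circ d$ is a metric whenever $d$ is, and Lemma~\ref{lem:truth} applies to the records $(\Gamma_w,A_w,c\circ v_w)$.
\end{proof}

\section{Scales}\label{sec:scales}

We cannot restrict distances to a finite set of numbers. For instance, assume that $d(w,p)=2$ and $d(w,q)=1$, and that $d(z,p)<1$ for all $z$ satisfying $q$. The distance from $w$ to $q$ is then not attained, and along any sequence of points approximating it, the distance to $p$ tends to $1$ from below. We shall therefore describe a distance by an integer and a symbolic deviation from it.

\begin{definition}
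A \emph{scale} is a finite chain $D$ with a distinguished element $0$ and a symmetric map $\mu\colon D\times D\to\Nat$ such that
\begin{itemize}
\item[(S1)] $\mu(\alpha,\beta)=0$ if and only if $\alpha=\beta$;
\item[(S2)] $\mu(\alpha,\gamma)=\max(\mu(\alpha,\beta),\mu(\beta,\gamma))$ whenever $\alpha\leq\beta\leq\gamma$.
\end{itemize}
We call $|\alpha|=\mu(0,\alpha)$ the \emph{magnitude} of $\alpha$. Isomorphisms of scales are required to preserve the order, $0$, and all comparisons between numbers $\mu(\alpha,\beta)$, but not these numbers themselves.

A \emph{value} over $D$ is a pair $(k,\alpha)\in\{0,\ldots,M\}\times D$ such that $\alpha\geq0$ if $k=0$. Values are ordered lexicographically, and the integer $k$ is identified with $(k,0)$.
\end{definition}

Note that $\mu$ is an ultrametric and that any subset of $D$ containing $0$ is again a scale. Values cannot be added, but there is a substitute for the triangle inequality.

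\begin{definition}\label{def:triangle}
Let $a=(k,\alpha)$, $b=(l,\beta)$, $c=(m,\gamma)$ be values with $b\geq c$. Call $\alpha$ \emph{favourable} if it is negative and \emph{adverse} if it is positive; for $\beta$ and $\gamma$ use the opposite convention. We write $a\preceq b\oplus c$, and also $a\preceq c\oplus b$, if one of the following holds.
\begin{itemize}
\item[(T1)] $a\leq b$.
\item[(T2)] $k<l+m$.
\item[(T3)] $k=l$, $m=0$, and $\mu(\alpha,\beta)\leq|\gamma|$.
\item[(T4)] $k=l+m$, $m\geq1$, and for each adverse one among $\alpha,\beta,\gamma$ there is a favourable one of at least the same magnitude.
\end{itemize}
The relation is \emph{tight} if $a=b$ and $c=0$, or if $\alpha=\beta=\gamma=0$ and $k=l+m$.
\end{definition}

Scales arise from infinitesimals as follows. Let $\Reals^*$ be an ordered field containing $\Reals$. For $a\in\Reals^*$ with $0\leq a\leq M$, let $k(a)$ be the least integer not smaller than the standard part of $a$, and put $\alpha(a)=a-k(a)$. Given a finite set $X$ of such numbers, let $D=\{0\}\cup\{\alpha(a)\colon a\in X\}$. Number the Archimedean classes of the non-zero differences in $D$ increasingly by $1,2,\ldots$, and let $\mu(\alpha,\beta)$, for $\alpha\neq\beta$, be the number of the class of $\alpha-\beta$. Then $D$ is a scale, and passing to a subset of $X$ yields a subscale, up to isomorphism. The map $a\mapsto\bar a=(k(a),\alpha(a))$ is strictly increasing and fixes integers.

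\begin{lemma}\label{lem:abstraction}
If $a,b,c\in X$ and $a\leq b+c$, then $\bar a\preceq\bar b\oplus\bar c$. If this relation is tight, then $a=b+c$.
\end{lemma}

\begin{proof}
Let $b\geq c$, and denote the components of the three values as in Definition~\ref{def:triangle}. We have $k\leq l+m$. Unless (T1) or (T2) holds, we thus have $a>b$ and $k=l+m$, and hence $\alpha\leq\beta+\gamma$. If $m=0$, then $0<\alpha-\beta\leq\gamma$, which implies (T3). Let $m\geq1$. In the sum $(-\alpha)+\beta+\gamma\geq0$, the absolute value of any negative summand is at most twice the largest positive summand. This implies (T4). The last assertion is immediate.
\end{proof}

Our aim is now to return from values to real numbers. We put
\[ \theta_k=(M+1-k)(M^2+2)\quad(0\leq k\leq M),\qquad \epsilon_0=\frac1{4(\theta_0+1)} . \]

\begin{definition}
A \emph{representation} of a scale $D$ consists of a weakly increasing map $e$ from the non-zero numbers in the image of $\mu$ to $(0,\epsilon_0]$, and of a map $g\colon D\to\Reals$ such that $g(0)=0$ and
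\begin{equation}\label{eq:g}
0<g(\beta)-g(\alpha)<e(\mu(\alpha,\beta))\qquad\text{whenever }\alpha<\beta .
\end{equation}
We put $e(0)=0$. The associated \emph{rounding} is $h(k,\alpha)=k+P(k,\alpha)+g(\alpha)$, where
\[ P(k,\alpha)=\begin{cases}\theta_k\,e(|\alpha|)&\text{if }\alpha\geq0,\\ -k^2\,e(|\alpha|)&\text{if }\alpha<0.\end{cases} \]
\end{definition}

Thus upward deviations shrink as $k$ grows, whereas downward deviations grow superadditively and remain smaller than upward ones of the same magnitude. We stress that $e$ need not separate different magnitudes. This will allow us to insert new magnitudes indefinitely.

\begin{theorem}\label{thm:rounding}
Every rounding $h$ is strictly increasing and fixes $0,\ldots,M$. If $a\preceq b\oplus c$, then $h(a)\leq h(b)+h(c)$, and equality holds only if the relation is tight.
\end{theorem}

\begin{proof}
For $a=(k,\alpha)$, put $\Delta(a)=h(a)-k$. We have $\Delta(a)=0$ if $\alpha=0$, and by \eqref{eq:g}
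\begin{equation}\label{eq:delta}
\begin{aligned}
\theta_k\,e(|\alpha|)&<\Delta(a)<(\theta_k+1)\,e(|\alpha|)&&\text{if }\alpha>0,\\
k^2e(|\alpha|)&<-\Delta(a)<(k^2+1)\,e(|\alpha|)&&\text{if }\alpha<0.
\end{aligned}
\end{equation}
In particular, $|\Delta(a)|<\frac14$. For fixed $k$, the map $P(k,\cdot)$ is weakly increasing by (S2), and $g$ is strictly increasing. The first assertion follows.

For the second one, we use the notation of Definition~\ref{def:triangle}. We assume that the relation is not tight and prove the strict inequality.

Ad (T1). We have $h(a)\leq h(b)$ and $h(c)\geq0$, and at least one of these inequalities is strict.

Ad (T2). We have $h(a)<l+m-\frac34<h(b)+h(c)$.

Ad (T3). We may assume $a>b$. Then $\gamma>0$. Putting $\epsilon=e(|\gamma|)$, we have $h(c)>\theta_0\epsilon$ and $g(\alpha)-g(\beta)<\epsilon$. If $\alpha$ and $\beta$ have the same sign and the same magnitude, then $P(a)=P(b)$ and we are done. This is always so when $k=0$: in that case $0<\gamma\leq\beta<\alpha$, hence $\mu(\alpha,\beta)\leq|\gamma|\leq|\beta|$, and $|\alpha|=|\beta|$ by (S2).

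In the remaining case, $k\geq1$, and (S2) gives $|\alpha|,|\beta|\leq\mu(\alpha,\beta)\leq|\gamma|$. Consequently,
\[ h(a)-h(b)<(\theta_k+k^2+1)\,\epsilon\leq\theta_0\epsilon<h(c). \]

Ad (T4). Here $l\geq m\geq1$, and we have to show that $\Delta=\Delta(b)+\Delta(c)-\Delta(a)$ is positive. The largest magnitude $j$ among $\alpha,\beta,\gamma$ is non-zero and belongs to a favourable element. Put $\epsilon=e(j)$. If this element is $\alpha$, then \eqref{eq:delta} yields
\[ \Delta>\bigl(k^2-(l^2+1)-(m^2+1)\bigr)\epsilon=(2lm-2)\,\epsilon\geq0 . \]
If it is $\beta$, then
\[ \Delta>\bigl(\theta_l-(m^2+1)-(\theta_k+1)\bigr)\epsilon\geq0, \]
because $k>l$ implies $\theta_l-\theta_k\geq M^2+2$. For $\gamma$ we exchange $l$ and $m$.
\end{proof}

Let $D$ be a subscale of $D'$ and let $(k,\alpha)$ be a value over $D$. We say that a value $(k,\sigma)$ over $D'$ is \emph{just above} $(k,\alpha)$ \emph{relative to} $D$ if $\sigma>\alpha$ and $\mu(\alpha,\sigma)$ is smaller than all non-zero numbers in $\mu(D\times D)$.

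\begin{lemma}\label{lem:extension}
Every representation of $D$ extends to a representation of $D'$. If $s$ is just above $a$ relative to $D$, we can in addition make $h(s)-h(a)$ as small as we wish.
\end{lemma}

\begin{proof}
Let $\delta>0$. For $j>0$ in $\mu(D'\times D')$, let $e'(j)$ be the minimum of $\epsilon_0$ and of the numbers $e(i)$, where $i\in\mu(D\times D)$ and $i\geq j$. If $j$ is below all non-zero members of $\mu(D\times D)$, we include $\delta$ in this minimum as well. Then $e'$ is weakly increasing and extends $e$.

We extend $g$ to one new element $\gamma$ at a time. Among the elements already treated, choose $\alpha$ with $\mu(\alpha,\gamma)$ minimal. By (S2), we can choose $\alpha$ such that no treated element lies between $\alpha$ and $\gamma$. For any other treated $\beta$, the ultrametric inequality gives $\mu(\alpha,\beta)\leq\mu(\gamma,\beta)$, so that
\[ 0<|g(\alpha)-g(\beta)|<e'(\mu(\gamma,\beta)). \]
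Hence \eqref{eq:g} is preserved if we take $g(\gamma)$ close enough to $g(\alpha)$, on the appropriate side.

Finally, let $a=(k,\alpha)$ and $s=(k,\sigma)$. We have $g(\sigma)-g(\alpha)<\delta$. If $\alpha\neq0$, then $\mu(\alpha,\sigma)<|\alpha|$; so $\sigma$ has the sign and magnitude of $\alpha$, and $P(s)=P(a)$. If $\alpha=0$, then $P(s)\leq\theta_k\delta$. In both cases $h(s)-h(a)<(\theta_0+1)\delta$.
\end{proof}

Applying the lemma to $D=\{0\}$, we see that every scale has a representation.

\section{A decidability theorem for flat sentences}\label{sec:decidability}

We shall show that $\chi$ is satisfiable exactly if there is a certain finite set of local descriptions. All records in the following definitions refer to the same set $E\subseteq\Sigma$.

Two records $(\Gamma,A,v)$ and $(\Gamma',A',v')$ over the values of a scale are \emph{linked} by a value $s>0$ if, for every $\phi\in E$, the following holds, and also holds with the two records exchanged:
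\begin{itemize}
\item[(L)] $v(\phi)\preceq v'(\phi)\oplus s$, and if this relation is tight and $\phi\in A'$, then $\phi\in A$.
\end{itemize}
When we restrict a family of records to a subfamily, we also restrict the scale to $0$ and the elements still in use. Isomorphic families are identified.

\begin{definition}
A \emph{state} is a family of records $R_i=(\Gamma_i,A_i,v_i)$, $i\in N\cup\{\bullet\}$, over the values of one scale, all of whose non-zero elements are in use. For all $o\in N$ and all indices $i$, we require:
\begin{itemize}
\item[(N1)] $o\in\Gamma_o$ and $o\in A_i$.
\item[(N2)] If $o\in\Gamma_i$, then $R_i=R_o$. Otherwise, $R_i$ and $R_o$ are linked by $v_i(o)$.
\end{itemize}
The restriction to $N$ is the \emph{base} of the state.

Let $S,S'$ be states and let $\phi\in E$. A \emph{$\phi$-transition} from $S$ to $S'$ consists of records indexed by $N\cup\{\bullet,\circ\}$ and a further value $s>0$, over one scale all of whose non-zero elements are in use, such that:
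\begin{itemize}
\item[(W1)] The restriction to $N\cup\{\bullet\}$ is $S$. The restriction to $N\cup\{\circ\}$ is $S'$, with $\circ$ in the role of $\bullet$.
\item[(W2)] $\phi\in\Gamma_\circ$, and $R_\bullet$ and $R_\circ$ are linked by $s$.
\item[(W3)] If $\phi\in A_\bullet$, then $s=v_\bullet(\phi)$. Otherwise, $s$ is just above $v_\bullet(\phi)$ relative to the scale of $S$.
\end{itemize}
A \emph{certificate} consists of a set $E\subseteq\Sigma$ and a set $\mathcal S$ of states with a common base such that:
\begin{itemize}
\item[(C1)] $\chi\in\Gamma_{o_0}$, and for each $o\in N$ there is a state in $\mathcal S$ with $R_\bullet=R_o$.
\item[(C2)] For each $S\in\mathcal S$ and each $\phi\in E\setminus\Gamma_\bullet$, there is a $\phi$-transition from $S$ to a state in $\mathcal S$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:sound}
If $\chi$ is satisfiable, there is a certificate.
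\end{proposition}

\begin{proof}
Take a model as in Lemma~\ref{lem:bounded}, and let $E$ consist of the sentences in $\Sigma$ that hold somewhere. We regard the model as a first-order structure with the two sorts $W$ and $\Reals$. It carries the ordered field structure of $\Reals$, the metric, and for each $\phi\in E$ the truth set, the function $d(\cdot,\phi)$, and the set of points at which this distance is attained. Let $(W^*,\Reals^*)$ be an elementary extension containing a positive infinitesimal $\epsilon$.

Conditions (R1) and (R2) depend only on $\Gamma$, $A$, and the order type of $v$ with $0$ and the constants. There are finitely many possibilities, so these conditions are first-order. Hence each $w\in W^*$ has a record, whose distances are elements of $\Reals^*$ below $M$. For finitely many points together, we convert these distances to values by the map $a\mapsto\bar a$.

Let $w\neq z$ and $s=d(w,z)$. Then $d(w,\phi)\leq d(z,\phi)+s$ for all $\phi\in E$. If equality holds and $d(z,\phi)$ is attained at some point, then $d(w,\phi)$ is attained at the same point. By Lemma~\ref{lem:abstraction}, the records of $w$ and $z$ are therefore linked by $\bar s$. In particular, the record of $w$ and the records of the points named by the nominals form a state $S_w$. The set $\mathcal S=\{S_w\colon w\in W^*\}$ has a common base and fulfils (C1).

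To see (C2), let $\phi\in E$ be false at $w$, and put $a=d(w,\phi)$. If this distance is attained, let $z$ attain it. Otherwise, let $\delta$ be the least positive difference in the scale of $S_w$, or $1$ if the scale is trivial. By elementarity, there is a point $z$ satisfying $\phi$ such that $a<d(w,z)<a+\epsilon\delta$. Then $s=d(w,z)$ has the same standard part as $a$, and $s-a$ is infinitesimal compared to $\delta$. So $\bar s$ is just above $\bar a$ relative to the scale of $S_w$. In either case, $w$, $z$, their distance, and the named points yield a $\phi$-transition from $S_w$ to $S_z$.
\end{proof}

\begin{proposition}\label{prop:complete}
If there is a certificate, $\chi$ is satisfiable in a countable model.
\end{proposition}

\begin{proof}
We construct a forest whose edges have positive real lengths. Each node $w$ will carry a state from $\mathcal S$ and a representation of its scale. We denote the record with index $\bullet$ by $(\Gamma_w,A_w,v_w)$ and put $r_w=h\circ v_w$, where $h$ is the rounding at $w$.

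Fix a representation of the scale of the base. By (N1) and (N2), we have $o\in\Gamma_{o'}$ if and only if $R_o=R_{o'}$. We create one root for each class of this equivalence relation and denote it by any of its nominals. The root $o$ carries the state with $R_\bullet=R_o$ and the fixed representation.

Let $w$ be a node and let $\phi\in E\setminus\Gamma_w$. Choose a $\phi$-transition from the state of $w$ to some $S'\in\mathcal S$. For each $n\geq1$, we use Lemma~\ref{lem:extension} to extend the representation at $w$ to the scale of the transition in such a way that
\begin{equation}\label{eq:witness}
h(s)\leq r_w(\phi)+\tfrac1n,\qquad\text{and}\qquad h(s)=r_w(\phi)\ \text{ if }\phi\in A_w .
\end{equation}
If $\Gamma_\circ$ contains no nominal, we attach a new child to $w$ by an edge of length $h(s)$. It carries $S'$ and the restriction of the extended representation. We proceed in the same way at all new nodes. Note that all representations agree on the base, and that $o\in\Gamma_w$ only if $w$ is the root $o$.

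Finally, we join each node $w$ to each root $o\neq w$ by an additional edge of length $r_w(o)$. This length is positive by (N1) and (R1). Let $W$ be the resulting graph and put $X_\phi=\{w\colon\phi\in\Gamma_w\}$. We establish three facts.

(a) \emph{Let $\phi\in E$. A path from $w$ to a node of $X_\phi$ has length at least $r_w(\phi)$. If equality holds, then $\phi\in A_w$.}

Consider an edge of length $\lambda$ between $z$ and $z'$. By (W2) or (N2), the two records are linked by a value whose rounding is $\lambda$, in a representation that yields both $r_z$ and $r_{z'}$. Theorem~\ref{thm:rounding} gives $r_z(\phi)\leq r_{z'}(\phi)+\lambda$. In case of equality the relation is tight, so that $\phi\in A_{z'}$ implies $\phi\in A_z$. At a node $z\in X_\phi$ we have $r_z(\phi)=0$ and $\phi\in A_z$. Thus (a) follows by induction along the path.

(b) \emph{Any two nodes $w,z$ are joined by a shortest path.}

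By (a), a path through the root $o$ has length at least $r_w(o)+r_z(o)$. This is the length of the path $w,o,z$, where we omit an edge if $w=o$ or $z=o$. A path avoiding all roots lies in the forest, and hence contains all edges of the unique simple path from $w$ to $z$ in the forest. So only finitely many paths need to be compared, and (b) follows. In particular, the length of a shortest path defines a metric $d$ on $W$.

(c) \emph{For $\phi\in E$, the distance from $w$ to $X_\phi$ is $r_w(\phi)$, and it is attained if and only if $\phi\in A_w$.}

This is clear if $\phi\in\Gamma_w$. Otherwise, we claim that for each $h(s)$ chosen in \eqref{eq:witness}, some node of $X_\phi$ is within distance $h(s)$ of $w$. If a child was created, it is such a node. If not, $\Gamma_\circ$ contains a nominal $o$. Then $R_\circ=R_o$, so that $o\in X_\phi$. Moreover, (W2) gives $v_w(o)\preceq0\oplus s$, whence $d(w,o)\leq r_w(o)\leq h(s)$. The claim is proved. Together with \eqref{eq:witness}, (a), and (b), it implies (c).

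Since roundings are strictly increasing and fix the integers, each $(\Gamma_w,A_w,r_w)$ is a record. We interpret each propositional variable or nominal $\phi\in\Sigma$ by $X_\phi$; for nominals this is a singleton. By (c) and Lemma~\ref{lem:truth}, $\chi$ holds at $o_0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:flat}
Satisfiability of flat sentences of \QB{} in the class of all metric spaces is \ExpTime-complete.
\end{theorem}

\begin{proof}
Let $n$ be the length of $\chi$. A transition involves at most $(n+2)n+1$ values, whose integer parts have polynomially many bits. By (S2), a scale is determined up to isomorphism by its size, the position of $0$, and the comparisons between the numbers $\mu(\alpha,\beta)$ for consecutive $\alpha,\beta$. Hence states and transitions have descriptions of polynomial length. Their defining conditions can be checked in polynomial space, so we can list them all in exponential time.

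For each $E$ and each base, we start with the set of all states having this base and repeatedly delete states that violate (C2). This produces, in exponential time, the largest set fulfilling (C2). We accept if one of these sets fulfils (C1). By Propositions~\ref{prop:sound} and~\ref{prop:complete}, the procedure is correct.

The lower bound holds already for the logic with numerical ball operators, closure, and the universal modality \cite{WZ}, whose formulas are flat.
\end{proof}

In particular, the logic with the operators ``closer than'' and ``is attained'', closure, open and closed balls of rational radius, and nominals is \ExpTime-complete over arbitrary metric spaces. Its translation to \QB{} is polynomial if we abbreviate repeated arguments by new propositional variables, defined under $\All$.

\section{Beyond flat sentences}\label{sec:beyond}

We first increase the nesting depth. We use a tiling problem, and we encode relations between radii by auxiliary points, in the spirit of Kripke's encoding of binary predicates in monadic modal logic \cite{Kri}.

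A \emph{tiling system} consists of a finite set $T$, relations $H,V\subseteq T\times T$, a set $B\subseteq T$, and disjoint sets $L,R\subseteq B$. A \emph{solution} is a map $\tau\colon\{1,\ldots,n\}\times\Nat\to T$, for some $n\geq2$, such that horizontally consecutive tiles are in $H$, vertically consecutive tiles are in $V$, all $\tau(j,0)$ are in $B$, and $\tau(1,0)\in L$, $\tau(n,0)\in R$.

The halting problem reduces to the existence of a solution. Indeed, by the usual encoding \cite{vEB}, the rows can be made to describe the successive configurations of a Turing machine between two end markers that the head may not visit. We let a halting configuration repeat for ever, and we equip the machine with a step counter, so that it uses bounded space only if it halts.

Passing to $T\times\mathbb Z_2\times\mathbb Z_3$, we may assume that each tile $t$ has two colours. The colour $\pi(t)\in\mathbb Z_2$ is changed by $H$ and preserved by $V$. The colour $\kappa(t)\in\mathbb Z_3$ is preserved by $H$, increased by $1$ by $V$, and equal to $0$ on $B$. We may also assume that each tile has an $H$-successor: it suffices to add, for each pair of colours, a dummy tile that occurs neither in $B$ nor in $V$.

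Let $J=[x_0,x_1]$ be a real interval. We call $f\colon J\to T$ an \emph{$H$-row} if for each $x\in J$ there are reals $\alpha<x\leq\beta<\gamma$ and a tile $t'$ with $(f(x),t')\in H$ such that $f$ equals $f(x)$ on $(\alpha,\beta]\cap J$ and equals $t'$ on $(\beta,\gamma]\cap J$. We define \emph{$V$-rows} analogously.

\begin{lemma}\label{lem:rows}
\begin{itemize}
\item[\rm(i)] An $H$-row $f$ is a step function with finitely many jumps. These are exactly the jumps of $\pi\circ f$, and consecutive values are in $H$. The same holds for $V$-rows, with $\kappa$ and $V$.
\item[\rm(ii)] Let $f_0,f_1,\ldots$ be $H$-rows on $J$ such that $(f_m(x),f_{m+1}(x))\in V$ for all $m$ and $x$. If $f_0(J)\subseteq B$, $f_0(x_0)\in L$, and $f_0(x_1)\in R$, then there is a solution.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each point has a neighbourhood containing no jump other than, possibly, the point itself. By compactness there are finitely many jumps. At a jump $x$ we must have $\beta=x$; so the next value is $t'$, which has a different colour.

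(ii) The function $\pi\circ f_m$ does not depend on $m$. By (i), all rows have the same intervals of constancy, and these serve as the columns.
\end{proof}

\begin{theorem}\label{thm:nested}
In each of the following fragments of \QB, satisfiability is undecidable and the valid sentences are not recursively enumerable:
\begin{itemize}
\item[\rm(i)] one radius variable and nesting depth $2$;
\item[\rm(ii)] one radius variable, nesting depth $3$, and no constants;
\item[\rm(iii)] two radius variables, nesting depth $2$, and no constants.
\end{itemize}
Nominals, closed balls, and comparisons $\rho<\rho'$ are not needed.
\end{theorem}

\begin{proof}
In each case we give a sentence that is satisfiable if and only if a given tiling system has a solution. Both assertions then follow.

With propositional variables $a_1,a_2,a_3$, put
\[ I_1=\Di^{<x}a_1\land\lnot\Di^{<x}a_2,\qquad I_2=\Di^{<x}a_2\land\lnot\Di^{<x}a_3 . \]
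At a point $z$, these formulas define the intervals $(d(z,a_1),d(z,a_2)]$ and $(d(z,a_2),d(z,a_3)]$ of radii, which are adjacent if both are non-empty.

\smallskip
\emph{Cases {\rm(i)} and {\rm(ii)}.} We use further propositional variables $q_i$ for $i\in\mathbb Z_3$, and $s_{tt'}$ for $(t,t')\in H$. Let $\rho$ be $\frac32$ in case (i) and $x$ in case (ii), and put
\[ F_t=\Di^{<\rho}\Bigl(I_1\land\bigvee_{t'}s_{tt'}\Bigr),\qquad G_t=\Di^{<\rho}\Bigl(I_2\land\bigvee_{t'}s_{t't}\Bigr),\qquad F_t^+=\bigvee_{(t,t')\in V}F_{t'}, \]
\begin{equation}\label{eq:start}
\Phi=\exists x\Bigl(I_1\land\bigvee_{t\in L}F_t\Bigr)\land\exists x\Bigl(I_2\land\bigvee_{t\in R}F_t\Bigr)\land\forall x\Bigl(I_1\lor I_2\to\bigvee_{t\in B}F_t\Bigr).
\end{equation}
Our sentence is the conjunction of $q_0\land\Phi$ and of
\begin{align}
&\All(s_{tt'}\to\exists x\,I_2)&&\text{for }(t,t')\in H,\label{eq:ax1}\\
&\All\bigl(q_i\to\forall x\,\lnot(F_t\land(F_{t'}\lor G_{t'}))\bigr)&&\text{for }t\neq t',\ \kappa(t)=\kappa(t')=i,\label{eq:ax2}
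\end{align}
together with the following conjuncts for all $i$ and all $t$ with $\kappa(t)=i$. In case (i), we let $F_t'$ be $F_t$ with $3$ in place of $\frac32$, and we add
\begin{equation}\label{eq:ax3}
\All(q_i\to\Di^{<3/2}q_{i+1})\land\All\bigl(q_{i+1}\to\forall x\,(F'_t\to F_t^+)\bigr).
\end{equation}
In case (ii), we add
\begin{equation}\label{eq:ax4}
\All\Bigl(q_i\to\forall x\bigl(F_t\to\Di^{<x}q_{i+1}\land\Box^{<x}(q_{i+1}\to F_t^+)\bigr)\Bigr).
\end{equation}

Assume that the sentence holds at $w_0$. Let $x_0$ and $x_1$ witness the first two conjuncts of $\Phi$. Then $x_0<x_1$, and $I_1\lor I_2$ holds at $w_0$ for all radii in $J=[x_0,x_1]$. We construct points $w_m$ satisfying $q_{m\bmod3}$ such that, for each $x\in J$, some $F_t$ with $\kappa(t)\equiv m$ holds at $w_m$. By \eqref{eq:ax2}, this $t$ is unique; we call it $f_m(x)$.

The point $w_0$ is as required. In case (i), let $w_{m+1}$ be a point of the next colour at a distance less than $\frac32$ from $w_m$. By the triangle inequality, $F_t$ at $w_m$ implies $F'_t$ at $w_{m+1}$, so \eqref{eq:ax3} applies. In case (ii), we use \eqref{eq:ax4} at $x_0$ to find a point $w_{m+1}$ of the next colour at a distance less than $x_0$. Then \eqref{eq:ax4} applies to $w_{m+1}$ for all $x\in J$. In both cases $f_{m+1}$ is defined on $J$, and $(f_m(x),f_{m+1}(x))\in V$.

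Each $f_m$ is an $H$-row. Indeed, let $f_m(x)=t$ be witnessed by a point $z$ satisfying $s_{tt'}$. By \eqref{eq:ax1}, $I_1$ and $I_2$ define non-empty adjacent intervals at $z$. As $z$ lies in the open ball of radius $\rho$ around $w_m$, it does so for all radii above some number less than $x$. Hence, for suitable $\alpha<x\leq\beta<\gamma$, the formula $F_t$ holds at $w_m$ on $(\alpha,\beta]$ and $G_{t'}$ holds on $(\beta,\gamma]$. By \eqref{eq:ax2}, $f_m$ equals $t'$ on $(\beta,\gamma]\cap J$. Now Lemma~\ref{lem:rows}(ii) provides a solution.

Conversely, let $\tau$ be a solution of width $n$. Let $\tau(n+1,m)$ be any $H$-successor of $\tau(n,m)$, and choose reals $1<r_0<\cdots<r_{n+1}<2$. We use the path metric of the following tree.
\begin{itemize}
\item There is a path $w_0,w_1,\ldots$ with edges of length $1$, and $w_m$ satisfies $q_{m\bmod3}$.
\item For $1\leq j\leq n$, a node $z_{jm}$ is attached to $w_m$ by an edge of length $1$. It satisfies $s_{tt'}$, where $t=\tau(j,m)$ and $t'=\tau(j+1,m)$.
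\item Leaves satisfying $a_1,a_2,a_3$ are attached to $z_{jm}$ at the distances $r_{j-1},r_j,r_{j+1}$, and to $w_0$ at the distances $r_0,r_1,r_n$, respectively.
\end{itemize}
No other variables hold anywhere. From $z_{jm}$ or $w_0$, all leaves but its own are at a distance greater than $2$. So $I_1$ and $I_2$ define $(r_{j-1},r_j]$ and $(r_j,r_{j+1}]$ at $z_{jm}$, and they define $(r_0,r_1]$ and $(r_1,r_n]$ at $w_0$.

A ball around $w_m$ with a radius between $1$ and $2$ contains $z_{jm'}$ exactly if $m'=m$. Hence $F_t$ holds at $w_m$ exactly if $x\in(r_{j-1},r_j]$ and $t=\tau(j,m)$ for some $j\leq n$. The same description applies to $G_t$, with $2\leq j\leq n+1$. Moreover, the only path nodes in such a ball are $w_m$ and its neighbours. The open ball of radius $3$ around $w_m$ contains $z_{jm'}$ exactly if $|m-m'|\leq1$, and these levels are distinguished by $\kappa$. Thus all conjuncts hold at $w_0$.

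\smallskip
\emph{Case {\rm(iii)}.} Now the variable $y$ indexes the rows. Define $K_1,K_2$ like $I_1,I_2$, using $y$ and new propositional variables $b_1,b_2,b_3$. We use variables $s_{tt't''}$ for $(t,t')\in H$ and $(t,t'')\in V$. An asterisk in place of an index denotes the disjunction over this index. Put
\begin{gather*}
F_t=\Di^{<x}(s_{t**}\land I_1\land K_1),\qquad G_t=\Di^{<x}(s_{*t*}\land I_2\land K_1),\\
U_t=\Di^{<x}(s_{**t}\land I_1\land K_2),\qquad F^i=\bigvee_{\kappa(t)=i}F_t .
\end{gather*}
Let $\Phi$ be given by \eqref{eq:start}, with the new $F_t$. Our sentence is the conjunction of $\exists y\,\Phi$, of $\All(s_{***}\to\exists x\,I_2\land\exists y\,K_2)$, and of
\begin{align}
&\forall x\forall y\,\bigl(\lnot(F_t\land(F_{t'}\lor G_{t'}))\land(U_t\to F_t)\bigr)&&\text{for }t\neq t',\label{eq:ax5}\\
&\forall y\,\bigl(\exists x\,F^i\to\forall x\,(I_1\lor I_2\to F^i)\bigr)&&\text{for }i\in\mathbb Z_3.\label{eq:ax6}
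\end{align}

Assume that it holds at $w_0$. Choose $y_0$ fulfilling $\Phi$ and define $J$ as before. By \eqref{eq:ax5}, the formulas $F_t$ define a partial function $f(x,y)$. Let $Y$ be the set of those $y$ for which some $f(x,y)$ is defined. By \eqref{eq:ax6}, $f$ is defined on $J\times Y$, and there $\kappa(f(x,y))$ depends only on $y$. Arguing as above, we see that $f(\cdot,y)$ is an $H$-row on $J$ for each $y\in Y$, and that $f(x,\cdot)$ is a $V$-row on every compact interval in $Y$ for each $x\in J$.

Given $y_m\in Y$, take a point witnessing $f(x_0,y_m)$, and choose $y_{m+1}$ in the interval defined by $K_2$ at this point. By \eqref{eq:ax5}, $[y_m,y_{m+1}]\subseteq Y$, and the colour $\kappa$ changes exactly once on this interval. By Lemma~\ref{lem:rows}(i), $(f(x,y_m),f(x,y_{m+1}))\in V$ for all $x\in J$. So Lemma~\ref{lem:rows}(ii) applies to the rows $f(\cdot,y_m)$.

Conversely, given a solution $\tau$, we modify the above tree. We omit $w_1,w_2,\ldots$ and attach all $z_{jm}$ to $w_0$ by edges of length $1$. The node $z_{jm}$ satisfies $s_{tt't''}$, where $t,t'$ are as before and $t''=\tau(j,m+1)$. We choose $1<r'_0<r'_1<\cdots<2$ and attach to $z_{jm}$ three more leaves satisfying $b_1,b_2,b_3$, at the distances $r'_m,r'_{m+1},r'_{m+2}$. At $w_0$, the node $z_{jm}$ then makes $F_t$ true on the rectangle $(r_{j-1},r_j]\times(r'_m,r'_{m+1}]$, $G_{t'}$ on the next rectangle to the right, and $U_{t''}$ on the next rectangle above. No other instances of these formulas are true. Hence all conjuncts hold at $w_0$.
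\end{proof}

We finally keep the nesting depth and enrich the constraints between radii instead.

\begin{theorem}\label{thm:plus}
If atomic formulas $x=y+1$ are admitted, satisfiability of flat sentences is undecidable.
\end{theorem}

\begin{proof}
The formula $\lnot\Di^{<x}p\land\forall y\,(x<y\to\Di^{<y}p)$ says that $d(w,p)=x$. Hence, for each integer $k$, a flat sentence can express that $d(w,p)$ and $d(w,p')$ are positive, finite, and differ by $k$.

Consider a deterministic machine with two counters, both initially $0$. An instruction has a source state, tests the counters for zero, adds a number $\delta\in\{-1,0,1\}$ to each counter, and has a target state. Counters stay non-negative, and in every non-halting configuration exactly one instruction applies. Halting is undecidable for these machines \cite{Min}.

For each counter we use three propositional variables $p_1,p_2,p_3$. The content $c$ is represented at $w$ by $u(w)=(c+3,c+3,c+3)$, where $u(w)=(d(w,p_1),d(w,p_2),d(w,p_3))$. Let $\sigma_1,\sigma_2,\sigma_3$ be the three cyclic shifts of $(1,-1,\delta)$. Their sum is $(\delta,\delta,\delta)$. If $d(w,z)\leq1$, all entries of $u(z)-u(w)$ lie in $[-1,1]$. Since $\sigma_i$ has both an entry $1$ and an entry $-1$, it follows that
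\begin{equation}\label{eq:rigid}
u(z)-u(w)\in\sigma_i+\Reals\,(1,1,1)\quad\text{implies}\quad u(z)-u(w)=\sigma_i .
\end{equation}

We take a propositional variable for each machine state, and two variables $e_1,e_2$ for each instruction $e$. We require the following everywhere, for both counters and all instructions.
\begin{itemize}
\item At a point satisfying a machine state, the entries of $u$ are equal. At a point satisfying $e_1$ or $e_2$, they have the same differences as the entries of $\sigma_1$ or $\sigma_1+\sigma_2$, respectively. In all cases they are positive and finite.
\item The source state of $e$ and the tests of $e$ together imply $\Di^{\leq1}e_1$. Here ``zero'' is expressed by $d(\cdot,p_1)=3$.
\item $e_1$ implies $\Di^{\leq1}e_2$, and $e_2$ implies $\Di^{\leq1}q$, where $q$ is the target state of $e$.
\item The halting state is false.
\end{itemize}
At the point of evaluation we require the initial state, with all six distances equal to $3$.

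In a model of this flat sentence, \eqref{eq:rigid} shows that three successive steps execute one instruction correctly. So the machine does not halt. Conversely, assume that it does not halt. Take an infinite path with edges of length $1$ and three edges for each executed instruction, and label its nodes accordingly. To each node attach six leaves, one for each of the six counter variables, at the intended distances. These distances are at least $1$ and change by at most $1$ along an edge of the path. Hence no other leaf with the same label is nearer, and we obtain a model.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined for which nesting depths the logic of balls in metric spaces is decidable. At depth $1$, numerical, comparative, and topological statements can be combined without restriction, and the complexity remains that of the numerical statements with closure alone. At depth $2$ there is no recursive axiomatisation, even with one radius variable.

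If constants are excluded and the fragments are classified by both nesting depth and number of radius variables, Theorems~\ref{thm:flat} and~\ref{thm:nested} decide all cases except one. We do not know whether the fragment with one variable, depth $2$, and no constants is decidable.

Two further questions suggest themselves. First, the flat fragment should have a transparent proof calculus, and conditions (T1)--(T4) indicate which interactions its axioms would have to capture. Second, the models of Proposition~\ref{prop:complete} are in general far from compact, so our procedure does not decide satisfiability in compact metric spaces.

\begin{thebibliography}{99}

\bibitem{AGHSW} G.~Agnew, U.~Gutierrez-Hougardy, J.~Harding, I.~Shapirovsky, J.~West, On distance logics of Euclidean spaces, arXiv:2501.04884, 2025.

\bibitem{vEB} P.~van Emde Boas, The convenience of tilings, in: A.~Sorbi (ed.), \emph{Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997, 331--363.

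\bibitem{HS} J.~Harding, I.~Shapirovsky, On modal logics of connectedness in metric spaces, arXiv:2606.31880, 2026.

\bibitem{Kri} S.~Kripke, The undecidability of monadic modal quantification theory, \emph{Z. Math. Logik Grundlagen Math.} 8 (1962), 113--116.

\bibitem{KWZ} A.~Kurucz, F.~Wolter, M.~Zakharyaschev, Modal logics for metric spaces: open problems, in: \emph{We Will Show Them! Essays in Honour of Dov Gabbay}, College Publications, 2005.

\bibitem{KSSWZ} O.~Kutz, H.~Sturm, N.-Y.~Suzuki, F.~Wolter, M.~Zakharyaschev, Logics of metric spaces, \emph{ACM Trans. Comput. Log.} 4 (2003), 260--294.

\bibitem{Min} M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Pra} V.~Pratt, Models of program logics, in: \emph{Proc. 20th Symposium on Foundations of Computer Science}, 1979, 115--122.

\bibitem{STWZ05} M.~Sheremet, D.~Tishkovsky, F.~Wolter, M.~Zakharyaschev, `Closer' representation and reasoning, in: \emph{Proc. DL 2005}, CEUR Workshop Proceedings 147, 2005.

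\bibitem{STWZ05b} M.~Sheremet, D.~Tishkovsky, F.~Wolter, M.~Zakharyaschev, Comparative similarity, tree automata, and Diophantine equations, in: \emph{Proc. LPAR 2005}, Springer, 2005, 651--665.

\bibitem{STWZ06} M.~Sheremet, D.~Tishkovsky, F.~Wolter, M.~Zakharyaschev, From topology to metric: modal logic and quantification in metric spaces, in: \emph{Advances in Modal Logic} 6, College Publications, 2006, 429--448.

\bibitem{STWZ07} M.~Sheremet, D.~Tishkovsky, F.~Wolter, M.~Zakharyaschev, A logic for concepts and similarity, \emph{J. Logic Comput.} 17 (2007), 415--452.

\bibitem{SWZ} M.~Sheremet, F.~Wolter, M.~Zakharyaschev, A modal logic framework for reasoning about comparative distances and topology, \emph{Ann. Pure Appl. Logic} 161 (2010), 534--559.

\bibitem{WZ} F.~Wolter, M.~Zakharyaschev, A logic for metric and topology, \emph{J. Symbolic Logic} 70 (2005), 795--828.

\end{thebibliography}

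\end{document}
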